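# Optimal PT-symmetry Management in Oligomer Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a periodic gain/loss modulation of amplitude $A$ can expand the exact PT-symmetric phase. Let $\kappa$ be the coupling, $\gamma_0$ the mean gain, and let $L=\ln(A/\kappa)$ be large. For the dimer, among all waveforms and periods below the first parametric resonance, the widest exact phase is $|\gamma_0|<\ln(1+\sqrt2)\,A/L$ to leading order. A square wave attains it, while the best sinusoid reaches a fraction $2/\pi$ of it. The same threshold governs the existence of bounded states of the nonlinear dimer. For any oligomer and any modulation, resonant or not, stability for all couplings in $[\kappa_-,\kappa_+]$ requires $|\gamma_0|\le\operatorname{artanh}(\kappa_-/\kappa_+)\,A/L$ to leading order. This constant is attained by chains of every length, and the order $A/L$ by every open PT-symmetric chain. The optimal threshold of an infinite chain of dimers follows.

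## I. Introduction

A Hamiltonian that is invariant under the combined action of parity (P) and time reversal (T) can have a real spectrum without being self-adjoint [1]. This typically holds up to a critical strength of gain and loss, which separates the exact PT-symmetric phase from the broken one. The transition has been observed in optics [2] and in electronic circuits [3], and periodically driven versions have been realized with circuits [4] and cold atoms [5].

Horne *et al.* [6] proposed to raise the threshold by "management". They took the gain/loss coefficient $\gamma_0+\omega\gamma_1\cos\omega t$ and averaged over the fast oscillation. This moves the threshold of the dimer from $\kappa$ to $\kappa I_0(2\gamma_1)$, and that of the trimer from $\sqrt2\kappa$ to $\sqrt2\kappa I_0(\gamma_1)$, where $I_0$ is the modified Bessel function. A related enhancement of the coupling occurs in lattices [7], and the general principle is that of vibrational control [8]. In the averaging limit, however, the amplitude $A=\omega\gamma_1$ tends to infinity. The averaged formulas therefore do not say what can be achieved with a given amplitude.

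Later work treated particular waveforms at finite frequency and found phase diagrams with many resonance tongues [9–13]. The closest study is that of Harter and Joglekar [13], who solved the square-wave dimer with nonzero mean gain. They found thin stable slivers at large gain. For zero mean gain, they located the first resonance at $\omega\approx\pi A/\ln(2A/\kappa)$. For the nonlinear dimer, Battelli *et al.* [14] constructed periodic and chaotic solutions and gave an approximate breaking threshold. To our knowledge, neither a bound valid for all waveforms nor an optimal waveform has been obtained.

Our aim is to supply both. We show that the managed threshold is of order $A/\ln(A/\kappa)$, and we find the sharp constants. The scale has a simple origin. To amplify the coupling enough to transfer power between sites, the integrated modulation must change by about $L=\ln(A/\kappa)$. This takes a time $L/A$, during which the mean gain acts unopposed. The gain from optimizing is already substantial at moderate amplitude: at the values $\kappa=1$, $A=20$ used in [6], a square wave raises the threshold from about $2.28$ to more than $4.5$.

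The paper is organized as follows. Section II introduces the models and states the results. Section III proves the upper bounds. Section IV constructs modulations that attain them and compares these with the averaged models. Section V gives conclusions and open questions.

## II. The Managed PT-symmetric Dimer and Oligomer Models

### A. DNLS PT-symmetric dimer model

We consider the discrete nonlinear Schrödinger (DNLS) dimer

$$
i\dot u=\kappa v+|u|^2u+i\gamma(t)u,\qquad
i\dot v=\kappa u+|v|^2v-i\gamma(t)v, \tag{1}
$$

with $\kappa>0$ and $\gamma(t)=\gamma_0+g(t)$. The modulation $g$ is real, piecewise continuous and periodic, with an arbitrary period $T=2\pi/\omega$. It has zero mean and satisfies $|g|\le A$. We write

$$
\Gamma(t)=\int_0^t g(t')\,dt',\qquad L=\ln(A/\kappa),\qquad x_*=\operatorname{arsinh}1=\ln(1+\sqrt2).
$$

The upper bounds below need no symmetry of $g$. The modulations that attain them are even in time, as PT-symmetry requires.

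With $v=-iw$, the linear part of (1) becomes

$$
\dot u=\gamma u-\kappa w,\qquad \dot w=\kappa u-\gamma w. \tag{2}
$$

Its monodromy matrix is real and has determinant one. Let $D(\gamma_0,\kappa)$ be its trace. The PT-phase is *exact* if $|D|<2$, in which case all solutions are bounded, and *broken* if $|D|>2$. The *window* of a modulation is the largest $W$ such that the phase is exact for all $|\gamma_0|<W$.

We call a modulation *nonresonant* if

$$
D(0,\kappa')\ne-2\qquad\text{for all }0<\kappa'<\kappa. \tag{3}
$$

This says that, at zero mean gain, the quasi-energy splitting stays below $\omega$ while the coupling is switched on. The averaging regime of [6] satisfies (3), since there $D\to2$ uniformly in $\kappa'\le\kappa$.

**Theorem 1.**

(a) *Let $L\ge1$ and let $g$ be any nonresonant modulation. If*

$$
|\gamma_0|\ \ge\ \frac{(x_*+2/L)\,A}{L-2\ln L}, \tag{4}
$$

*then the PT-phase is broken, and (1) has no nonzero solution bounded on $\mathbb R$.*

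(b) *As $L\to\infty$, there is a nonresonant square wave with window*

$$
W=\ln(1+\sqrt2)\,\frac AL\,\bigl[1+O(1/L)\bigr].
$$

*For each $\gamma_0$ in this window, (1) has two families of small-amplitude solutions of the form $e^{-iEt}$ times a $T$-periodic function, with $E$ real.*

(c) *The supremum of the windows of nonresonant sinusoids of amplitude $A$ is*

$$
\frac2\pi\ln(1+\sqrt2)\,\frac AL\,\bigl[1+O(\ln L/L)\bigr].
$$

### B. PT-symmetric trimer and oligomer models

A general linear oligomer with $N$ sites is described by

$$
i\dot\psi=\kappa H\psi+i\,[\gamma_0 d+g(t)]\,\psi. \tag{5}
$$

Here $H$ is real and symmetric, with zero diagonal and $\|H\|=1$. The static gain/loss pattern $d$ is real and diagonal, with $\max_j|d_j|=1$. The parity $P$ is a permutation matrix with $P^2=1$, $PHP=H$ and $PdP=-d$. The modulation $g(t)$ is now a diagonal matrix. Its entries are $T$-periodic, have zero mean and satisfy $|g_j|\le A$, and they may be chosen independently.

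An important family is

$$
H_{j,j+1}=H_{j+1,j}=\frac{\sqrt{j(N-j)}}{N-1},\qquad d_j=\frac{N+1-2j}{N-1}, \tag{6}
$$

with all other entries of $H$ zero. For $N=2$ this is the dimer. For $N=3$ it is the linear trimer of [6], up to signs, with nearest-neighbor coupling $\kappa/\sqrt2$.

We now allow resonant modulations, but ask that stability tolerate some variation of the coupling. Fix $0<\kappa_-<\kappa_+$, and set $r=\kappa_-/\kappa_+$ and $L=\ln(A/\kappa_+)$. Let $\gamma_*$ be the supremum of those $|\gamma_0|$ for which a single modulation keeps all solutions of (5) bounded for every $\kappa\in[\kappa_-,\kappa_+]$.

**Theorem 2.** *Let $L\to\infty$ with $H$, $d$ and $r$ fixed.*

(a) *For every oligomer,*

$$
\gamma_*\le\operatorname{artanh}(r)\,\frac AL\,\bigl[1+O(\ln L/L)\bigr]. \tag{7}
$$

(b) *For the chains (6), with any $N\ge2$, equality holds in (7) and is attained by a square wave.*

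(c) *If $H$ has simple eigenvalues, then $\gamma_*\ge cA/L$ for some $c>0$. This covers every open nearest-neighbor chain with nonzero couplings, for any pattern $d$.*

In a lattice, the band structure itself supplies the range of couplings. Consider the infinite chain of dimers

$$
i\dot u_n=\kappa_1v_n+\kappa_2v_{n-1}+i\gamma(t)u_n,\qquad
i\dot v_n=\kappa_1u_n+\kappa_2u_{n+1}-i\gamma(t)v_n, \tag{8}
$$

with $\kappa_1>\kappa_2>0$ and $\gamma=\gamma_0+g$ as in Sec. II A. Its static threshold is $\kappa_1-\kappa_2$ [15].

**Corollary.** *Let $L=\ln[A/(\kappa_1+\kappa_2)]\to\infty$ with $\kappa_1/\kappa_2$ fixed. Over all waveforms and periods, the supremum of the mean gains for which all $\ell^2$ solutions of (8) are bounded is*

$$
\frac{A}{2L}\,\ln\frac{\kappa_1}{\kappa_2}\,\bigl[1+O(\ln L/L)\bigr].
$$

## III. Analysis of Arbitrary Modulations

### A. DNLS PT-symmetric dimer model

We prove Theorem 1(a). Exchanging the two sites replaces $\gamma$ by $-\gamma$ and preserves (3), so we may take $\gamma_0>0$. Define

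$$
(K\varphi)(t)=\int_0^\infty e^{-\gamma_0x}\,e^{\Gamma(t)-\Gamma(t+x)}\varphi(t+x)\,dx
$$

on $T$-periodic functions, and

$$
(K_a\varphi)(t)=\frac12\int_0^T e^{\Gamma(t)-\Gamma(t+x)}\varphi(t+x)\,dx
$$

on antiperiodic functions, $\varphi(t+T)=-\varphi(t)$. Differentiation shows that $K$ inverts $\gamma-d/dt$ and $K_a$ inverts $g-d/dt$. Norms and inner products are those of $L^2(0,T)$.

**Step 1: a criterion for PT-symmetry breaking.** Let $(u,v)$ be a solution of (1) that is bounded on $\mathbb R$. Apply variation of constants to $u$ from $t=+\infty$, and to $v$ from $t=-\infty$. The cubic terms contribute only phase factors, so

$$
|u(t)|\le\kappa\int_0^\infty e^{-\gamma_0x+\Gamma(t)-\Gamma(t+x)}\,|v(t+x)|\,dx,
$$

$$
|v(t)|\le\kappa\int_0^\infty e^{-\gamma_0x+\Gamma(t-x)-\Gamma(t)}\,|u(t-x)|\,dx .
$$

The periodic functions $U(t)=\sup_{m\in\mathbb Z}|u(t+mT)|$ and $V(t)=\sup_{m\in\mathbb Z}|v(t+mT)|$ therefore satisfy $U\le\kappa KV$ and $V\le\kappa K^*U$. Hence $\|U\|\le\kappa^2\|K\|^2\|U\|$, and

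$$
\kappa\|K\|<1\quad\Longrightarrow\quad u\equiv v\equiv0. \tag{9}
$$

The same argument applies without the cubic terms. Since $|D|\le2$ would give a nonzero bounded Floquet solution, $\kappa\|K\|<1$ also implies $|D|>2$.

**Step 2: the nonresonance condition.** The operator $K_a$ is compact, and its adjoint inverts $g+d/dt$. Put $\kappa'=1/\|K_a\|$. The leading singular vectors satisfy $u=\kappa'K_aw$ and $w=\kappa'K_a^*u$. They form an antiperiodic solution of (2) with $\gamma_0=0$ and coupling $\kappa'$, so $D(0,\kappa')=-2$. Condition (3) thus gives

$$
\kappa\|K_a\|\le1. \tag{10}
$$

**Step 3: comparison of the two operators.** We show that (10) implies, for every $\delta>0$,

$$
\kappa\|K\|\le\frac{1+\beta\delta}{\sinh\gamma_0\delta}+\frac{\beta}{\gamma_0},\qquad \beta=\kappa e^{A\delta}. \tag{11}
$$

The kernel of $K$ is positive, so it suffices to bound $\kappa\langle\chi,K\varphi\rangle$ for nonnegative periodic functions $\chi,\varphi$ of unit norm. We have

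$$
\kappa\langle\chi,K\varphi\rangle=\int_0^\infty e^{-\gamma_0x}b(x)\,dx,\qquad
b(x)=\kappa\int_0^T\chi(t)\,e^{\Gamma(t)-\Gamma(t+x)}\varphi(t+x)\,dt .
$$

The function $b$ is nonnegative and $T$-periodic. Write $b=b_0+b_1$, where $b_0$ is the restriction of $b$ to the set $\operatorname{dist}(x,T\mathbb Z)<\delta$. Since $\Gamma$ is periodic and $|\dot\Gamma|\le A$, the Cauchy–Schwarz inequality gives $b_0\le\beta$. The contribution of $b_0$ is therefore at most $\beta/\gamma_0$. If $T\le2\delta$, then $b_1=0$ almost everywhere and (11) follows. Assume from now on that $T>2\delta$.

Let $k$ be an odd multiple of $\pi/T$. The functions $\chi e^{ikt}$ and $\varphi e^{ikt}$ are antiperiodic, and testing (10) on them gives

$$
\Bigl|\int_0^Tb(x)e^{ikx}\,dx\Bigr|\le2. \tag{12}
$$

We combine these inequalities using Fejér's triangle function $\Lambda(x)=\max(0,\,1-|x|/2\delta)$. Its Fourier transform is $\hat\Lambda(k)=2\sin^2(k\delta)/(k^2\delta)\ge0$. The antiperiodic function

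$$
\Psi(x)=\sum_{m\in\mathbb Z}(-1)^m\Lambda(x+mT)=\frac1T\sum_k\hat\Lambda(k)e^{ikx}
$$

contains only the frequencies allowed in (12). Its coefficients are nonnegative and sum to $\Psi(0)=1$. Hence $|\Psi|\le1$, and

$$
\Bigl|\int_0^Tb(x)\Psi(x-y)\,dx\Bigr|\le2\qquad\text{for all }y. \tag{13}
$$

Now consider the $T$-periodic function

$$
J(y)=\int_{\mathbb R}b_1(x)\Lambda(x-y)\,dx .
$$

We claim that $J\le2+2\beta\delta$ everywhere.

First let $y\in[\delta,T-\delta]$. Then only $x\in[\delta,T-\delta]$ contributes to $J(y)$, and for such $x$ we have $\Psi(x-y)=\Lambda(x-y)$. The rest of $[0,T]$ has length $2\delta$ and contributes at most $2\beta\delta$ in absolute value to the integral in (13). This proves the claim for these $y$, and by periodicity for $y=-\delta$.

Next let $|y|\le\delta$. For each $x$ with $|x|\ge\delta$, the function $y\mapsto\Lambda(x-y)$ is convex on $[-\delta,\delta]$. Since $b_1$ vanishes for $|x|<\delta$, $J$ is convex on that interval too. It is therefore bounded by its values at $\pm\delta$, which completes the proof of the claim.

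Finally, the convex function $e^{-\gamma_0x}$ lies below its piecewise linear interpolant at the nodes $x_j=(2j+1)\delta$:

$$
e^{-\gamma_0x}\le\sum_{j\ge0}e^{-\gamma_0x_j}\Lambda(x-x_j)\qquad(x\ge\delta).
$$

It follows that

$$
\int_0^\infty e^{-\gamma_0x}b_1(x)\,dx\le\sum_{j\ge0}e^{-\gamma_0x_j}J(x_j)\le\frac{2+2\beta\delta}{2\sinh\gamma_0\delta},
$$

and (11) is proved.

**Step 4: the choice of $\delta$.** Take $\delta=(L-2\ln L)/A$, which is positive. Then $\beta=A/L^2$ and $\beta\delta\le1/L$. Condition (4) reads $\gamma_0\delta\ge x_*+2/L$. Since $\cosh x_*=\sqrt2$, convexity gives $\sinh\gamma_0\delta\ge1+2\sqrt2/L$. Inequality (11) then yields

$$
\kappa\|K\|\le1-\frac{2\sqrt2-1}{L+2\sqrt2}+\frac1{x_*L+2}<1 .
$$

The last inequality holds because $(2\sqrt2-1)x_*>1$ and $2(2\sqrt2-1)>2\sqrt2$. Together with Step 1, this proves Theorem 1(a). ∎

### B. PT-symmetric trimer and oligomer models

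To prove Theorem 2(a), we let the coupling be complex. The use of subharmonicity to estimate growth rates follows an idea of Herman [16].

Let $M(\zeta)$ be the monodromy matrix of (5) with $\kappa$ replaced by $\zeta\in\mathbb C$, and let $\rho$ denote the spectral radius. Set

$$
\ell(\zeta)=T^{-1}\ln\rho\bigl(M(\zeta)\bigr).
$$

By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic [17]. Since $M$ is entire, $\ell$ is subharmonic on $\mathbb C$. It has three further properties.

1. At $\zeta=0$ the sites decouple. The entries of $d$ are symmetric about zero, so $\ell(0)=|\gamma_0|$.

2. The identity $\frac{d}{dt}\|\psi\|^2=2\langle\psi,(\gamma_0d+g+\operatorname{Im}\zeta\,H)\psi\rangle$ gives $\ell(\zeta)\le|\gamma_0|+A+|\operatorname{Im}\zeta|$.

3. If all solutions are bounded for $\kappa\in[\kappa_-,\kappa_+]$, then $\ell\le0$ on $\Sigma=[-\kappa_+,-\kappa_-]\cup[\kappa_-,\kappa_+]$. Indeed, complex conjugation of (5) reverses the sign of $\kappa$.

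The Green function of $\mathbb C\setminus\Sigma$ with pole at infinity is

$$
G(\zeta)=\tfrac12\ln\bigl|z+\sqrt{z^2-1}\bigr|,\qquad
z=\frac{2\zeta^2-\kappa_+^2-\kappa_-^2}{\kappa_+^2-\kappa_-^2},
$$

with the branch chosen so that $G\ge0$. It is continuous, vanishes on $\Sigma$ and is harmonic elsewhere. At the origin,

$$
G(0)=\frac12\ln\frac{\kappa_++\kappa_-}{\kappa_+-\kappa_-}=\operatorname{artanh}r .
$$

Since $\Sigma\subset[-\kappa_+,\kappa_+]$, the function $G$ is at least the Green function of that interval. The level curve of the latter at height $s$ is an ellipse with semi-minor axis $\kappa_+\sinh s$. Hence $|\operatorname{Im}\zeta|\le\kappa_+\sinh s$ wherever $G(\zeta)=s$.

Fix $s>G(0)$. By properties 2 and 3, the subharmonic function

$$
\ell-\frac{|\gamma_0|+A+\kappa_+\sinh s}{s}\,G
$$

is nonpositive on the boundary of the bounded open set $\{0<G<s\}$. By the maximum principle it is nonpositive at $\zeta=0$. Using property 1 and solving for $|\gamma_0|$, we obtain

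$$
|\gamma_0|\le\operatorname{artanh}(r)\,\frac{A+\kappa_+\sinh s}{s-\operatorname{artanh}r}
\qquad\text{for every }s>\operatorname{artanh}r. \tag{14}
$$

The choice $s=L-\ln L$ gives $\kappa_+\sinh s\le A/2L$, and (7) follows. ∎

The bound (14) does not depend on $N$, $H$, $d$ or $T$. In property 2, $A$ can also be replaced by the time average of $\max_jg_j(t)$. For the dimer, Theorem 2 therefore remains true if $A$ bounds only the mean of $|g|$, or its root mean square.

## IV. Optimal Modulations and Comparison to the Averaged Models

### A. DNLS PT-symmetric dimer model

We treat together the square wave and the sinusoid of period $T=2\tau$:

$$
g(t)=A\operatorname{sgn}\cos(\pi t/\tau)\quad(\eta=1),\qquad
g(t)=A\cos(\pi t/\tau)\quad(\eta=2/\pi).
$$

Here $\eta$ is the mean of $|g|/A$. In both cases $\Gamma(t+\tau)=-\Gamma(t)$. On $[0,\tau]$, $\Gamma$ is nonnegative and symmetric about $\tau/2$, where it takes its maximum $\eta A\tau/2$. Define

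$$
a=\kappa\int_0^\tau e^{2\Gamma(t)}\,dt .
$$

At fixed $A$, this quantity is proportional to $\kappa$ and increases continuously from $0$ to $\infty$ with $\tau$. For the square wave, $a=(\kappa/A)(e^{A\tau}-1)$. For the sinusoid with $A\tau\ge1$, Laplace's method shows that $a$ is comparable to $(\kappa/A)(A\tau)^{1/2}e^{\eta A\tau}$. If $a$ stays between two positive constants, it follows that

$$
A\tau=L+O(1)\quad\text{(square wave)},\qquad
\eta A\tau=L+O(\ln L)\quad\text{(sinusoid)}. \tag{15}
$$

**The trace.** We use the substitution of [6], $u=e^{\Gamma}p$ and $w=e^{-\Gamma}q$, but do not average. It leaves the monodromy matrix unchanged and turns (2) into

$$
\dot p=\gamma_0p-\kappa e^{-2\Gamma}q,\qquad
\dot q=-\gamma_0q+\kappa e^{2\Gamma}p .
$$

Suppose that $a$ and $x=\gamma_0\tau$ are bounded, that $\kappa\tau\le1$, and that $A\tau\ge1$. Then all coefficients have bounded integrals over a period. On each half-period, one off-diagonal coefficient is at most $\kappa$ in modulus. By Gronwall's inequality, dropping it changes the propagator by $O(\kappa\tau)$. The remaining systems are triangular, so the monodromy matrix is

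$$
\begin{pmatrix}e^{x}&-\hat a\\0&e^{-x}\end{pmatrix}
\begin{pmatrix}e^{x}&0\\ \hat a&e^{-x}\end{pmatrix}+O(\kappa\tau),
\qquad
\hat a=\kappa\int_0^\tau e^{2\Gamma}\cosh[\gamma_0(2t-\tau)]\,dt .
$$

For both waveforms, Laplace's method shows that the variance of $t/\tau$ under the weight $e^{2\Gamma}$ on $[0,\tau]$ is $O(1/A\tau)$. Thus $\hat a=a+O(1/A\tau)$, and

$$
D=2+4\sinh^2(\gamma_0\tau)-a^2+O\Bigl(\kappa\tau+\frac1{A\tau}\Bigr). \tag{16}
$$

When (15) holds, the error is $O(1/L)$, uniformly for all smaller couplings as well.

**The windows.** Choose $\tau$ so that $a=2-C/L$, with $C$ a sufficiently large constant. By (16), $D>-2$ for all couplings up to $\kappa$ and all $|\gamma_0|\tau\le1$. In particular, the modulation is nonresonant. Also, $D<2$ for $|\gamma_0|\tau\le x_*-C'/L$ and $D>2$ at $|\gamma_0|\tau=x_*+C'/L$, for a suitable constant $C'$. The window is therefore

$$
W=\frac{x_*+O(1/L)}{\tau}.
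$$

With (15), this gives the window in Theorem 1(b) and the lower bound in Theorem 1(c).

For the upper bound in (c), take any nonresonant sinusoid. Test (10) with $\chi=e^{\Gamma}\mathbf 1_{[0,\tau]}$ and $\varphi=e^{-\Gamma}\mathbf 1_{[\tau,2\tau]}$, extended antiperiodically. We find $\langle\chi,K_a\varphi\rangle=a^2/2\kappa^2$ and $\|\chi\|\,\|\varphi\|=a/\kappa$. Hence $a\le2$, and so $\eta A\tau\le L+O(1)$. There are two cases.

- If $\eta A\tau\le L-2\ln L$, then $\kappa\|K\|\le\kappa e^{\eta A\tau}/\gamma_0\le A/(L^2\gamma_0)$. By Step 1, the window is at most $A/L^2$.
- Otherwise $\eta A\tau=L+O(\ln L)$. Then (16) and $a\le2$ give $D>2$ at $\gamma_0\tau=x_*+C'/L$.

This proves Theorem 1(c).

**Nonlinear periodic states.** We use a standard reversibility argument; see [14] for related ones. Since $\gamma$ is even, (1) is invariant under

$$
(u,v)(t)\mapsto(\bar v,\bar u)(2t_0-t),\qquad t_0=0\ \text{ or }\ T/2 .
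$$

If $|u|=|v|$ at $t_0$, uniqueness shows that the solution equals its reflection up to a constant phase. If this holds at both $0$ and $T/2$, composing the two reflections shows that the solution is $T$-periodic up to a phase.

Take initial data $\varepsilon(e^{i\phi},e^{-i\phi})$ and define

$$
F(\varepsilon,\phi)=\varepsilon^{-2}\bigl(|u|^2-|v|^2\bigr)\big|_{t=T/2}.
$$

This function extends smoothly to $\varepsilon=0$, where it is computed from the linear system and has the form $c_0+c_1\cos2\phi+c_2\sin2\phi$.

If $|D|<2$, the two Floquet multipliers are distinct and unimodular. The reflections map a multiplier $\lambda$ to $1/\bar\lambda=\lambda$, so each Floquet solution is proportional to its reflection. It therefore has $|u|=|v|$ at both times. Conversely, every zero of $F(0,\cdot)$ gives a Floquet solution. Thus $F(0,\cdot)$ has exactly two zeros modulo $\pi$. Both are simple, because it is a trigonometric polynomial of degree one in $2\phi$. The implicit function theorem continues them to small $\varepsilon$, which completes the proof of Theorem 1. ∎

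**Comparison with averaging.** For the sinusoid, $\gamma_1=A/\omega$ and $a=\kappa TI_0(2\gamma_1)+O(\kappa\tau)$. For large $L$ and $a$ of order one, (16) gives the threshold $\gamma_c$ through

$$
\sinh\frac{\pi\gamma_c}{\omega}=\frac{\pi\kappa I_0(2\gamma_1)}{\omega}+O(1/L). \tag{17}
$$

The small-argument form of (17) is the averaged threshold $\kappa I_0(2\gamma_1)$ of [6]. If $\omega$ is lowered at fixed $A$, that expression grows without bound. The true nonresonant window stops growing when the right-hand side of (17) reaches one, at $\gamma_c\approx0.28\,\omega$. Replacing the sinusoid by a square wave then gains a further factor $\pi/2$.

For moderate amplitudes we can use the exact square-wave trace [13]. With $\mu_\pm=\sqrt{(A\pm\gamma_0)^2-\kappa^2}$ and $|\gamma_0|<A-\kappa$, it can be written as

$$
\frac D2=\cosh[(\mu_+-\mu_-)\tau]-B\sinh(\mu_+\tau)\sinh(\mu_-\tau), \tag{18}
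$$

$$
B=\frac{4\kappa^2A^2}{\mu_+\mu_-\,(A^2-\gamma_0^2+\kappa^2+\mu_+\mu_-)} .
$$

The example in [6] has $\kappa=1$, $\gamma_1=1$ and $\omega=20$. Thus $A=20$, and the averaged threshold is $I_0(2)\approx2.28$. Keep these values of $\kappa$ and $A$, and take a square wave with $\tau=0.18$.

As $|\gamma_0|$ increases from $0$ to $4.5$, the quantities $\mu_+\mu_-$ and $\mu_++\mu_-$ decrease, while $|\mu_+-\mu_-|$ increases. The endpoint values then show that:

- the first term of (18) lies in $[1,\,2.64]$;
- $B$ lies in $[0.00501,\,0.00557]$;
- the product of the hyperbolic sines lies in $[330,\,332]$.

Hence $-0.85<D/2<0.99$ throughout, and the window exceeds $4.5$.

Formula (18) also shows why Theorem 1(a) needs a hypothesis such as (3), and why Theorem 2 needs a range of couplings. Let $\kappa<\gamma_0<A-\kappa$. Then $D>2$ for small $\tau$, while $D\to-\infty$ as $\tau\to\infty$, so some tuned period is stable. Such thin stable regions were noted in [13]. Inequality (14) shows that they are fragile for every waveform. If $\gamma_0$ is a fixed fraction of $A$, the relative tolerance $1-r$ is at most a fixed positive power of $\kappa_+/A$.

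### B. PT-symmetric trimer and oligomer models

**The chains (6).** We begin with the dimer under a square wave. By (16), the phase is exact whenever

$$
2\sinh x+C/L\le a\le2\cosh x-C/L,\qquad x=\gamma_0\tau>0,
$$

for a sufficiently large constant $C$. Put $x=\operatorname{artanh}r-C'/L$, and choose $\tau$ so that $a=2\cosh x-C/L$ at $\kappa=\kappa_+$. At $\kappa=\kappa_-$ the value of $a$ is multiplied by $r$, and

$$
ra-2\sinh x=2(r-\tanh x)\cosh x-rC/L\ \ge\ C/L
$$

if $C'$ is large enough. The phase is thus exact on all of $[\kappa_-,\kappa_+]$. By (15),

$$
\gamma_0=\frac x\tau=\operatorname{artanh}(r)\,\frac AL\,\bigl[1+O(1/L)\bigr].
$$

For general $N$ we use the known angular-momentum structure of (6) [18]. Modulate the chain by $g(t)d$, with $g$ scalar. Let $(u,v)$ solve the linear dimer with $\kappa$ and $\gamma(t)$ both divided by $N-1$. Direct substitution shows that

$$
\psi_j=\binom{N-1}{j-1}^{1/2}u^{N-j}v^{j-1}
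$$

solves (5), and such solutions span the solution space. The chain is therefore stable when this dimer has $|D|<2$, and unstable when it has $|D|>2$.

Dividing all rates by $N-1$ changes neither $L$ nor the ratio $\gamma_0/A$. This proves Theorem 2(b). It also transfers the linear statements of Theorem 1 to the trimer and to all the chains (6), for modulations $g(t)d$ whose associated dimer is nonresonant. ∎

**General oligomers.** For Theorem 2(c), we pulse the sites one at a time. Let $T=4N\theta$. On $[0,T/2]$, let $\Gamma_j$ be the triangular pulse with slopes $\pm A$, height $A\theta$ and support $[2(j-1)\theta,\,2j\theta]$. Extend $\Gamma=\operatorname{diag}(\Gamma_j)$ by $\Gamma(-t)=P\Gamma(t)P$ and by periodicity, and put $g=\dot\Gamma$.

Then $Pg(-t)P=-g(t)$, so (5) is invariant under the PT transformation $\psi(t)\mapsto P\bar\psi(-t)$. Its set of Floquet multipliers is consequently invariant under $\lambda\mapsto1/\bar\lambda$.

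The substitution $\psi=e^{\Gamma}\xi$ gives

$$
\dot\xi=\bigl(\gamma_0d-i\kappa\,e^{-\Gamma}He^{\Gamma}\bigr)\xi .
$$

Each site is pulsed twice per period, and the pulses do not overlap. Hence, for every pair $j\ne k$,

$$
\int_0^Te^{\Gamma_k-\Gamma_j}\,dt=\frac8A\sinh A\theta+4(N-2)\theta\equiv Q .
$$

Put $\alpha=\kappa Q$ and $\gamma_0T=\alpha y$, with $\alpha\le1$ and $|y|\le1$. The integral of the norm of the coefficient matrix over a period is $O(\alpha)$. Since $H$ has zero diagonal, the Dyson series gives

$$
M=1+\alpha\,(yd-iH)+O(\alpha^2),
$$

with a constant that depends only on $H$.

Let $E_j$ be the eigenvalues of $H$, which are real and simple. For small $\alpha$ and $|y|$, there is exactly one multiplier of the form

$$
\lambda_j=1-i\alpha E_j+O\bigl(\alpha(\alpha+|y|)\bigr)
$$

for each $j$. The multiplier $1/\bar\lambda_j$ has the same expansion, so it must equal $\lambda_j$. Thus there is a constant $\alpha_0>0$ such that all multipliers are simple and unimodular whenever $0<\alpha\le\alpha_0$ and $|y|\le\alpha_0$.

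Choose $\theta$ so that $\kappa_+Q=\alpha_0$. Then $A\theta=L+O(1)$. For $\kappa\in[\kappa_-,\kappa_+]$ we have $r\alpha_0\le\alpha\le\alpha_0$. All solutions are therefore bounded on the whole interval

$$
|\gamma_0|\le\frac{r\alpha_0^2}{T}=\frac{r\alpha_0^2}{4N}\,\frac AL\,\bigl[1+O(1/L)\bigr].
$$

This proves Theorem 2(c). ∎

**The infinite chain.** A Fourier transform in $n$, followed by a phase rotation of $v$, decomposes (8) into dimers with couplings $|\kappa_1+\kappa_2e^{ik}|$. These fill the interval $[\kappa_-,\kappa_+]=[\kappa_1-\kappa_2,\,\kappa_1+\kappa_2]$.

If all $\ell^2$ solutions are bounded, the uniform boundedness principle and continuity in $k$ give $|D|\le2$ on this interval. This yields property 3 of Sec. III B, so (7) applies. Conversely, the square wave constructed above has $|D|<2$ on this compact interval, so the powers of the monodromy matrices are uniformly bounded. Since $\operatorname{artanh}r=\frac12\ln(\kappa_1/\kappa_2)$, the Corollary follows. ∎

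## V. Conclusions and Future Challenges

We have extended the averaged thresholds of [6] to optimal thresholds at finite amplitude and frequency. The mean gain that management can robustly compensate is of order $A/\ln(A/\kappa)$. The sharp constant is $\ln(1+\sqrt2)$ for nonresonant modulation of the dimer, and the same value limits the existence of its bounded nonlinear states. With no restriction on resonances, the sharp constant is $\operatorname{artanh}(\kappa_-/\kappa_+)$ for the chains (6) with a coupling tolerance, and $\frac12\ln(\kappa_1/\kappa_2)$ for the infinite chain of dimers. A square wave attains all three.

Several questions remain open. We have not excluded that a resonant modulation, tuned to one exact value of the coupling, produces a connected window in $\gamma_0$ wider than that of Theorem 1. By (14), such a window could not tolerate a fixed relative error in the coupling once it greatly exceeded $A/L$. For oligomers outside the family (6), Theorem 2 gives the order of the threshold but not its constant. Finally, we have shown that small nonlinear periodic states exist throughout the optimal window, but their stability and their continuation to large amplitude remain to be studied.

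## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] C. E. Rüter, K. G. Makris, R. El-Ganainy, D. N. Christodoulides, M. Segev, and D. Kip, Nature Phys. **6**, 192 (2010).

[3] J. Schindler, A. Li, M. C. Zheng, F. M. Ellis, and T. Kottos, Phys. Rev. A **84**, 040101 (2011).

[4] M. Chitsazi, H. Li, F. M. Ellis, and T. Kottos, Phys. Rev. Lett. **119**, 093901 (2017).

[5] J. Li, A. K. Harter, J. Liu, L. de Melo, Y. N. Joglekar, and L. Luo, Nature Commun. **10**, 855 (2019).

[6] R. L. Horne, J. Cuevas, P. G. Kevrekidis, N. Whitaker, F. Kh. Abdullaev, and D. J. Frantzeskakis, arXiv:1308.3738.

[7] G. Della Valle and S. Longhi, arXiv:1306.1048.

[8] S. M. Meerkov, IEEE Trans. Autom. Control **25**, 755 (1980).

[9] D. Psiachos, N. Lazarides, and G. P. Tsironis, arXiv:1406.0272.

[10] Y. N. Joglekar, R. Marathe, P. Durganandini, and R. K. Pathak, arXiv:1407.4535.

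[11] J. Gong and Q.-h. Wang, arXiv:1412.3549.

[12] L. Duan, Y.-Z. Wang, and Q.-H. Chen, arXiv:2008.07068.

[13] A. K. Harter and Y. N. Joglekar, arXiv:2008.01811.

[14] F. Battelli, J. Diblík, M. Fečkan, J. Pickton, M. Pospíšil, and H. Susanto, arXiv:1412.0164.

[15] S. V. Dmitriev, A. A. Sukhorukov, and Yu. S. Kivshar, Opt. Lett. **35**, 2976 (2010).

[16] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[17] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 6.4.

[18] E.-M. Graefe, U. Günther, H. J. Korsch, and A. E. Niederle, J. Phys. A **41**, 255206 (2008).
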